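# Efficient Estimation for Integer-Valued Autoregressions with Arbitrary Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy-tailed integer-valued autoregressive (INAR) models have recently been fitted at the rate $\sqrt n$ through the generalized spectrum, while the existing efficiency theory for semiparametric INAR models needs at least five finite moments. We determine the best attainable precision for a stationary INAR model of any order with an unknown innovation distribution, and we construct an estimator that attains it. The only tail condition is the logarithmic moment without which no stationary solution exists. The estimator minimizes one convex function, uses no knowledge of the tails, and is asymptotically normal when normalized by the square root of the total count. If the innovation mean is finite, it attains the semiparametric efficiency bound, and ignorance of the innovation distribution always costs information. If the mean is infinite, it converges faster than $\sqrt n$, its limit law does not depend on the innovation distribution, and even an oracle who observes the innovations cannot do better. Adaptive estimation is therefore possible if and only if the innovation mean is infinite. We also estimate the innovation distribution efficiently and obtain tests that need no resampling. For discrete stable innovations with exponent $\alpha<1$, the optimal rate is $n^{1/(2\alpha)}$.

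## 1. Introduction

INAR models were introduced by McKenzie (1985) and Al-Osh and Alzaid (1987) and extended to higher orders by Du and Li (1991). They are now a standard tool for time series of counts. For light tails their theory is well developed: Drost, van den Akker and Werker (2009) estimated both the coefficients and the innovation distribution efficiently, with no parametric assumption on the latter. That theory has two limitations. First, a model of order $d$ needs $d+4$ finite moments, and the accompanying bootstrap of Faymonville and Jentsch (2025) needs more. Second, it is tied to the rate $\sqrt n$ and does not describe the information carried by rare, very large counts, such as those of an epidemic.

Two lines of work address heavy tails. Barczy et al. (2021) studied conditional least squares for branching processes with immigration, which include INAR(1), when the immigration has a known mean and tail index in $(1,2)$. They found a rate slower than $\sqrt n$ and a non-normal limit. Goto and Bernard (2026) went on to innovations with infinite mean. They fitted the INAR(1) model with discrete stable innovations by matching the generalized spectrum of Hong (1999), obtained the rate $\sqrt n$, and calibrated their tests by subsampling.

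These results leave open how precisely a heavy-tailed count model can be estimated, and whether the tails must be modelled in order to reach that precision. We answer both questions for INAR models of every order. Let $\theta$ be the vector of coefficients, $G$ the innovation distribution and $T_n=Z_1+\dots+Z_n$ the total count. We construct one estimator such that
$$\sqrt{T_n}\,(\hat\theta_n-\theta)\xrightarrow{\ d\ }N\big(0,V(\theta,G)\big)$$
for every stationary model with $0<G(0)<1$, and we prove that $V(\theta,G)$ is the efficiency bound.

The bound has two regimes. When $G$ has a finite mean, it is the semiparametric bound, which we attain with one moment in place of $d+4$. When the mean is infinite, $T_n/n\to\infty$ and $V$ is an explicit matrix that does not involve $G$. For $d=1$ it equals $\theta(1-\theta)$. Knowledge of $G$, or even of the innovations themselves, is then of no asymptotic value. Each class of distributions approximates the other in total variation, so it matters that the estimator need not be told which regime holds.

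Several ingredients have precedents. Normalization by the total count is classical for branching processes with finite variance; see Wei and Winnicki (1990). Davis, Knight and Liu (1992) showed that heavy tails speed up M-estimation in real-valued autoregressions. Their setting differs from ours, since a count of size $z$ generates thinning noise of size $\sqrt z$ and the innovations cannot be recovered from the data. Our criterion combines a bounded score in the spirit of Huber (1964) with a growing, regularized family of moment conditions, as in Chamberlain (1987) and Carrasco and Florens (2000). The main work is to make both parts efficient at once, when $T_n$ may not be comparable with any deterministic sequence and the chain may mix very slowly.

Section 2 sets out the model, and Section 3 computes the information about the coefficients. Section 4 gives the estimators and their limit laws. Section 5 proves their optimality, and Section 6 treats confidence regions and tests. All proofs are in Appendix A.

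## 2. Integer-valued autoregression

Throughout, $|\cdot|$ is the $\ell^1$ norm, $\mathbf e_i$ is the $i$th unit vector, and $Gg=\sum_kg(k)G(k)$. Constants $C$ may depend on $(\theta,G)$, but not on the sample size or the state.

The INAR($d$) model is
$$Z_t=B_t+\epsilon_t,\qquad B_t=\theta_1\circ Z_{t-1}+\dots+\theta_d\circ Z_{t-d}.$$
Here $\theta_i\circ z$ is a binomial variable with parameters $(z,\theta_i)$, all thinnings are performed independently, and the $\epsilon_t$ are i.i.d. with law $G$ on $\mathbb N_0$. Put $X_t=(Z_{t-1},\dots,Z_{t-d})^\top$. Given the past and $X_t=x$, the variables $B_t$ and $\epsilon_t$ are independent. We write $b_\theta(\cdot|x)$ for the conditional law of $B_t$ and $q_{\theta,G}(\cdot|x)=b_\theta(\cdot|x)*G$ for that of $Z_t$.

**Assumption 1.**

(a) $\theta\in\Theta=\{\theta\in(0,1)^d:|\theta|<1\}$.

(b) $0<G(0)<1$.

(c) $\sum_kG(k)\log(1+k)<\infty$.

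Conditions (a) and (b) are those of Drost et al. (2009), and (c) replaces their moment condition. The chain $X_t$ is a subcritical multitype branching process with immigration. Under (a), condition (c) is necessary and sufficient for it to have a stationary law $\pi$ (Quine, 1970). Assumption 1 is in force from now on.

We observe $(X_t,Z_t)$, $t=1,\dots,n$, from the stationary process. Variables without a time index have the stationary law, and $f(t)$ denotes a function $f$ of these variables evaluated at time $t$. Let
$$\mu=E\epsilon\in(0,\infty],\qquad S_n=\sum_{t=1}^n\epsilon_t,\qquad U_t=B_t-\theta^\top X_t,\qquad v_\theta(x)=\sum_ix_i\theta_i(1-\theta_i).$$
If $\Phi$ is the companion matrix of $\theta$, then
$$X_{t+1}=\Phi X_t+(U_t+\epsilon_t)\mathbf e_1. \tag{1}$$
The vectors $m_j=\Phi^{j-1}\mathbf e_1$, $j\ge1$, form the mean path generated by one innovation. They decay geometrically.

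Let $N_x=\#\{t\le n:X_t=x\}$, $\rho_x=\pi_x/\pi_0$ and $k_*=\min\{k\ge1:G(k)>0\}$. The following lemma takes the place of a mixing condition.

**Lemma 1.** *The chain is ergodic, and $\pi$ charges the states $0,k_*\mathbf e_1,\dots,k_*\mathbf e_d$. For every $x\neq0$,*
$$E(N_x-\rho_xN_0)^2\le Cn\log^2(2+|x|).$$

## 3. Information about the coefficients

We use three scores:
$$\dot\ell=\nabla_\theta\log q_{\theta,G}(Z|X),\qquad \ell^B=\nabla_\theta\log b_\theta(B|X),\qquad \ell^*=\frac{XU}{v_\theta(X)},$$
with $0/0=0$. The first is the score of the data. The second is the score of an oracle who also sees $\epsilon$, and the third is its Gaussian approximation.

We have $\dot\ell=E(\ell^B|X,Z)$. Given $X=x$, the coordinate $\ell^B_i$ is the conditional mean, given $B$, of $(\theta_i\circ x_i-\theta_ix_i)/\{\theta_i(1-\theta_i)\}$. Hence
$$|\dot\ell|\le C|X|,\qquad E(|\dot\ell|^2\,|\,X)\le E(|\ell^B|^2\,|\,X)\le C|X|. \tag{2}$$

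The scores for $G$ are $Ag=E\{g(\epsilon)|X,Z\}$ with $Gg=0$. Let $L^2$ be the space of square-integrable functions of $(X,Z)$, with norm $\|\cdot\|$. Among its elements with $E(f|X)=0$, the orthogonal complement of the scores $Ag$ is
$$\mathcal R=\{f\in L^2:\ E(f|X)=0,\ E(f|\epsilon)=0\}.$$
Let $\Pi$ be the orthogonal projection of $L^2$ onto $\mathcal R$.

### 3.1. Innovations with finite mean

If $\mu<\infty$, then $EZ=\mu/(1-|\theta|)$, and $\dot\ell\in L^2$ by (2). The efficient score is $\tilde\ell=\Pi\dot\ell$. Put $I=E\dot\ell\dot\ell^\top$ and $\tilde I=E\tilde\ell\tilde\ell^\top$.

**Lemma 2.** *If $\mu<\infty$, then $\tilde I$ is positive definite, and every diagonal entry of $I-\tilde I$ is strictly positive.*

### 3.2. Innovations with infinite mean

At large states the three scores nearly coincide.

**Lemma 3.** *For every $x$,*
$$E(|\ell^B-\ell^*|^2\,|\,X=x)\le C,\qquad E(|\dot\ell-\ell^*|^2\,|\,X=x)\le \frac{C|x|}{\sqrt{\log(2+|x|)}}.$$
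*The first bound is uniform over compact subsets of $\Theta$.*

When $\mu=\infty$, large states dominate the sample, and they follow the path $m_j$. This leads to the matrix
$$J=J(\theta)=\sum_{j\ge1}\frac{m_jm_j^\top}{v_\theta(m_j)},$$
which is positive definite because $m_1,\dots,m_d$ are linearly independent. Let $\mathcal E_n=\sigma(X_1,\epsilon_1,\dots,\epsilon_n)$ and $a_n=\max(S_n,n)^{-1/2}$.

**Lemma 4.** *In all cases $T_n/S_n\to1/(1-|\theta|)$ in probability. If $\mu=\infty$, then*
$$\frac1{S_n}\sum_{t=1}^n\frac{X_tX_t^\top}{v_\theta(X_t)}\to J\quad\text{in probability},$$
*and the conditional law of $\Delta_n=a_n\sum_t\ell^*(t)$ given $\mathcal E_n$ converges weakly in probability to $N(0,J)$.*

No regular variation is assumed here. We can now define the matrix in the main theorem:
$$V(\theta,G)=\frac1{1-|\theta|}\times\begin{cases}\mu\,\tilde I^{-1},&\mu<\infty,\\ J(\theta)^{-1},&\mu=\infty.\end{cases}\tag{3}$$

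**Example 1.** If $d=1$ and $\mu=\infty$, then $m_j=\theta^{j-1}$ and $J=1/\{\theta(1-\theta)^2\}$. Thus $V=\theta(1-\theta)$, the variance of a single Bernoulli trial.

## 4. Estimation of unknown parameters

### 4.1. The coefficients

Let $N_{x,y}=\#\{t\le n:X_t=x,\,Z_t=y\}$. When $X_t=0$ we observe $Z_t=\epsilon_t$, and in general $q_{\theta,G}(0|x)=G(0)\prod_i(1-\theta_i)^{x_i}$. This suggests the preliminary estimators
$$\bar G(y)=\frac{N_{0,y}}{N_0},\qquad\bar\rho_x=\frac{N_x}{N_0},\qquad\bar\theta_i=1-\Big\{\frac{N_{\bar k\mathbf e_i,0}}{N_{\bar k\mathbf e_i}\bar G(0)}\Big\}^{1/\bar k},$$
where $\bar k=\min\{k\ge1:\bar G(k)>0\}$. The estimators below may be defined arbitrarily when these quantities are undefined, when $\bar\theta\notin\Theta$, or when the minimizer in (4) does not exist. These events have vanishing probability.

Put $K=\lceil\log n\rceil$ and $\lambda=n^{-1/5}$. We treat small and large states separately.

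*Small states.* Let $\mathcal C=\{(x,y):1\le|x|\le K,\ 0\le y\le2K\}$, and identify $w\in\mathbb R^{\mathcal C}$ with a function that vanishes outside $\mathcal C$. Define the discrepancy vector and its linearization by
$$D_n(\vartheta)=\Big(\frac{N_{x,y}-N_xq_{\vartheta,\bar G}(y|x)}{N_0}\Big)_{(x,y)\in\mathcal C},\qquad\bar D_n(\vartheta)=D_n(\bar\theta)-\bar\Gamma(\vartheta-\bar\theta),$$
where row $(x,y)$ of $\bar\Gamma$ is $\bar\rho_x\nabla_\theta q_{\bar\theta,\bar G}(y|x)^\top$. Put
$$\bar r_w(k)=\sum_x\bar\rho_x\sum_jb_{\bar\theta}(j|x)\,w(x,j+k).$$
Define the symmetric matrix $\bar\Sigma$ by
$$w^\top\bar\Sigma w=\sum_x\bar\rho_x\operatorname{Var}_{\bar\theta,\bar G}\{w(x,Z)\,|\,X=x\}+\operatorname{Var}_{\bar G}(\bar r_w).$$
The first part of the criterion is
$$Q_n(\vartheta)=\frac{N_0}2\,\bar D_n(\vartheta)^\top(\bar\Sigma+\lambda\,\mathrm{Id})^{-1}\bar D_n(\vartheta).$$

*Large states.* Let $s(x)=|x|^{1/2}\log^{1/4}(2+|x|)$ and
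$$\beta_{\theta,G}(x)=E_{\theta,G}\Big\{s(x)\tanh\frac{Z-\theta^\top x}{s(x)}\,\Big|\,X=x\Big\}.$$
The second part is a robust regression criterion with an estimated bias correction:
$$L_n(\vartheta)=\sum_{t\le n:\,|X_t|>K}\frac1{v_{\bar\theta}(X_t)}\Big\{s(X_t)^2\log\cosh\frac{Z_t-\vartheta^\top X_t}{s(X_t)}+\beta_{\bar\theta,\bar G}(X_t)\,\vartheta^\top X_t\Big\}.$$

Both parts are convex. We define
$$\hat\theta_n=\operatorname*{arg\,min}_{\vartheta\in\mathbb R^d}\{Q_n(\vartheta)+L_n(\vartheta)\},\qquad\hat H_n=\nabla^2(Q_n+L_n)(\hat\theta_n).\tag{4}$$

**Theorem 4.1.** *For every $(\theta,G)$ satisfying Assumption 1,*
$$\sqrt{T_n}\,(\hat\theta_n-\theta)\xrightarrow{\ d\ }N\big(0,V(\theta,G)\big),\qquad\hat H_n/T_n\xrightarrow{\ P\ }V(\theta,G)^{-1}.$$
*More precisely,*
$$\sqrt n(\hat\theta_n-\theta)=\tilde I^{-1}n^{-1/2}\sum_t\tilde\ell(t)+o_P(1)\quad\text{if }\mu<\infty,$$
$$\sqrt{S_n}(\hat\theta_n-\theta)=J^{-1}\Delta_n+o_P(1)\quad\text{if }\mu=\infty.$$

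**Remark 1.** The scale $s(x)$ must exceed the standard deviation $|x|^{1/2}$ of the thinning noise by a diverging factor, or efficiency is lost. It must also stay small enough to keep large innovations from inflating the variance. The logarithmic moment leaves room for one choice that works for all $G$.

**Example 2.** Let $d=1$ and let $G$ be discrete stable (Steutel and van Harn, 1979), with generating function $\exp\{-\delta(1-z)^\alpha\}$ and $0<\alpha<1$. This is the model fitted by Goto and Bernard (2026). Taking Laplace transforms shows that $S_n/n^{1/\alpha}$ converges in law to a variable $\mathsf S$ with $Ee^{-u\mathsf S}=e^{-\delta u^\alpha}$. By Lemma 4 and Theorem 4.1,
$$n^{1/(2\alpha)}(\hat\theta_n-\theta)\xrightarrow{\ d\ }\sqrt{\theta(1-\theta)^2/\mathsf S}\;N,$$
where $N$ is standard normal and independent of $\mathsf S$. Any estimator of $\theta$ with a nondegenerate $\sqrt n$ limit therefore has asymptotic efficiency zero. For the exponent $0.364$ that those authors estimate from measles counts, the rate is about $n^{1.37}$.

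### 4.2. The innovation distribution

Forecast probabilities depend on $G$ as well as on $\theta$. For a bounded function $g$, define $\bar\gamma_g\in\mathbb R^{\mathcal C}$ by $w^\top\bar\gamma_g=-\operatorname{Cov}_{\bar G}(\bar r_w,g)$, and put
$$\hat G_ng=\bar Gg-\bar\gamma_g^\top(\bar\Sigma+\lambda\,\mathrm{Id})^{-1}\bar D_n(\hat\theta_n).$$
Let $\chi_g=\pi_0^{-1}1\{X=0\}\{g(Z)-Gg\}$, and set
$$\tilde\chi_g=\begin{cases}\chi_g-\Pi\chi_g+E\{(\Pi\chi_g)\dot\ell^\top\}\tilde I^{-1}\tilde\ell,&\mu<\infty,\\ \chi_g-\Pi\chi_g,&\mu=\infty.\end{cases}$$

**Theorem 4.2.** *For every bounded $g$,*
$$\sqrt n(\hat G_ng-Gg)=n^{-1/2}\sum_t\tilde\chi_g(t)+o_P(1)\xrightarrow{\ d\ }N(0,\|\tilde\chi_g\|^2).$$

## 5. Efficiency bounds

Consider the local alternatives $\theta+h/\sqrt n$ and $(1+g'/\sqrt n)G$, where $g'$ is bounded and $Gg'=0$. An estimator is *regular* if, after centering at the perturbed parameter and scaling by $\sqrt n$, it has the same limit law under all of them. A regular estimator is *efficient* if the limit law of every other regular estimator is a convolution of its limit law with some distribution.

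**Theorem 5.1.** *Let $g$ be bounded. If $\mu<\infty$, then $(\hat\theta_n,\hat G_ng)$ is regular and efficient. If $\mu=\infty$, then $\hat G_ng$ is regular and efficient in the model in which $\theta$ is known, that is, with $h=0$.*

For $\theta$ in the case $\mu=\infty$, there may be no deterministic rate with which to define local alternatives. We give a bound for integrated risk instead. It applies to all estimators, regular or not.

**Theorem 5.2.** *Fix $G$ with $\mu=\infty$. Let $\varpi$ be a probability density on $\Theta$, and let $\mathcal L\ge0$ be a bounded continuous loss with convex symmetric sublevel sets. Let $\tilde\theta_n$ be any estimators, which may use $G$ and $\epsilon_1,\dots,\epsilon_n$ in addition to the data. Then*
$$\liminf_{n\to\infty}\int E_\theta\,\mathcal L\big(\sqrt{T_n}(\tilde\theta_n-\theta)\big)\varpi(\theta)\,d\theta\ \ge\ \int E\,\mathcal L\big(N(0,V(\theta,G))\big)\varpi(\theta)\,d\theta.$$
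*For $\tilde\theta_n=\hat\theta_n$, the integrated risk converges to the right-hand side.*

When $\mu<\infty$ and $G$ is known, the information bound is $I^{-1}$, and Lemma 2 gives $\tilde I^{-1}\neq I^{-1}$. Together with Theorems 5.1 and 5.2, this yields the following dichotomy.

**Corollary 5.3.** *The efficiency bound for $\theta$ is the same for known and for unknown $G$ if and only if $E\epsilon=\infty$.*

## 6. Confidence regions and hypothesis tests

Theorem 4.1 gives pivots that are valid in both regimes.

**Corollary 6.1.** *Under Assumption 1,*
$$(\hat\theta_n-\theta)^\top\hat H_n(\hat\theta_n-\theta)\xrightarrow{\ d\ }\chi^2_d,\qquad\frac{\hat\theta_{n,i}-\theta_i}{\{(\hat H_n^{-1})_{ii}\}^{1/2}}\xrightarrow{\ d\ }N(0,1).$$

The resulting Wald regions have asymptotically exact coverage, and the one- and two-sided Wald tests are consistent. They require no tail index, block length or resampling.

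**Remark 2.** The limit theorems hold for each fixed $(\theta,G)$. We claim no uniformity over $G$, and we have not studied finite-sample performance or tuned $K$ and $\lambda$. Integer-valued moving averages, which are not Markov, are not covered.

## Appendix A. Proofs

We write $v=v_\theta$ and $\delta f(k)=f(k+1)-f(k)$. If $B\sim b_\theta(\cdot|x)$, then $B^{-i}$ denotes $B$ with one trial of type $i$ removed. For every function $f$,
$$\partial_{\theta_i}Ef(B)=x_i\,E\,\delta f(B^{-i}).\tag{5}$$

### A.1. Proof of Lemma 1

From any state, the chain reaches $0$ in $d$ steps with positive probability. Hence $\pi_0>0$ and the chain is ergodic. The path $0\to k_*\mathbf e_1\to\dots\to k_*\mathbf e_d$ also has positive probability.

Started at $x$, the chain is the sum of two independent parts. The descendants of $x$ have mean $\Phi^jx$ after $j$ steps. The other part is a copy of the chain started at $0$, which is stochastically smaller than $\pi$. Choose $j\le C\log(2+|x|)$ with $|\Phi^jx|\le1/2$. Then $P(X_{1+j}=0|X_1=x)\ge\pi_0/2$.

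Let $f(z)$ be the expected number of visits to $x$ before the first visit to $0$, starting from $z$, so that $f(0)=0$. We have $0\le f\le f(x)<\infty$ and $f(x)\le j+(1-\pi_0/2)f(x)$. Thus $f\le2j/\pi_0$.

Let $\mathsf P$ be the transition operator. The cycle formula for $\pi$ gives $\mathsf Pf(0)=\rho_x$, so
$$1\{z=x\}-\rho_x1\{z=0\}=f(z)-\mathsf Pf(z).$$
Consequently $N_x-\rho_xN_0$ equals $f(X_1)-f(X_{n+1})$ plus a martingale with increments bounded by $2j/\pi_0$. ∎

### A.2. Proof of Lemma 2

We first describe $\mathcal R$, for any $\mu$. For $w\in L^2$ with $w(0,\cdot)=0$, put $r_w(k)=\pi_0^{-1}E\,w(X,B+k)$ and
$$Fw=w-E(w|X)-1\{X=0\}\{r_w(Z)-Gr_w\}.$$
Since $\epsilon$ is independent of $(X,B)$, we have $Fw\in\mathcal R$ and
$$\|Fw\|^2=\|w-E(w|X)\|^2+\pi_0\operatorname{Var}_G(r_w)\le C\|w\|^2.\tag{6}$$
If $f\in\mathcal R$ and $w=f1\{X\ne0\}$, then $r_w=-f(0,\cdot)$ almost everywhere under $G$, so $Fw=f$. Therefore the functions $Fw$ with finitely supported $w$ are dense in $\mathcal R$. For such $w$,
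$$E(Fw\,\dot\ell)=E(w\dot\ell),\tag{7}$$
because $E(\dot\ell|X)=0$ and $\dot\ell$ vanishes at $X=0$.

Now let $\mu<\infty$ and suppose $a^\top\tilde\ell=0$. Then $E(w\,a^\top\dot\ell)=0$ for all finitely supported $w$. Taking for $w$ the indicator of $(k_*\mathbf e_i,0)$ gives $a_i=0$. So $\tilde I$ is positive definite.

For the second claim, let
$$f(x,y)=P(\epsilon=0|X=x,Z=y)=G(0)b_\theta(y|x)/q_{\theta,G}(y|x),$$
with $f(x,y)=0$ for $y>|x|$. Then $f-G(0)$ is a score for $G$. The law $b_\theta(\cdot|x)$ is log-concave, so
$$q_{\theta,G}(y|x)/b_\theta(y|x)=\sum_kG(k)\,b_\theta(y-k|x)/b_\theta(y|x)$$
is nondecreasing on $0\le y\le|x|$. Hence $f(x,\cdot)$ is nonincreasing. By (5),
$$E(\dot\ell_if\,|\,X=x)=x_iE\,\delta f(x,B^{-i}+\epsilon)\le0.$$
At $x=k_*\mathbf e_i$ the inequality is strict, since $f(x,0)=1>f(x,k_*)$ and $B^{-i}+\epsilon$ charges each of $0,\dots,k_*-1$. Thus $\dot\ell_i\notin\mathcal R$, and $(I-\tilde I)_{ii}=\|\dot\ell_i-\tilde\ell_i\|^2>0$. ∎

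### A.3. Proof of Lemma 3

Condition on $X=x\ne0$, and put $\sigma_j=\theta_j(1-\theta_j)$. We have $U=\sum_j\sigma_j\ell^B_j$. Let $B^{-ij}$ be $B$ with one trial of each of the types $i\ne j$ removed. By (5), for any $f$,
$$E\{(\ell^B_i-\ell^*_i)f(B)\}=x_i\sum_{j\ne i}\frac{\sigma_jx_j}{v(x)}(\theta_j-\theta_i)\,E\,\delta^2f(B^{-ij}).\tag{8}$$
Only terms with $x_i,x_j\ge1$ contribute.

Let $x_k$ be the largest coordinate of $x$. Put $x'=x-\mathbf e_i-\mathbf e_j+2\mathbf e_k$ and $m=x'_k$, so that $m\ge\max(2,|x|/d)$. If $B'\sim b_\theta(\cdot|x')$, then
$$m(m-1)E\,\delta^2f(B^{-ij})=\partial^2_{\theta_k}Ef(B').$$
The second derivative of the binomial $(m,\theta_k)$ probabilities, divided by those probabilities, has second moment $2m(m-1)/\sigma_k^2$. Also $b_\theta(\cdot|x')\le Cb_\theta(\cdot|x)$, because the two laws differ in at most two Bernoulli factors. The Cauchy–Schwarz inequality now gives
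$$|E\,\delta^2f(B^{-ij})|\le C|x|^{-1}\{Ef(B)^2\}^{1/2}.$$
Taking $f=\ell_i^B-\ell_i^*$ in (8) proves the first bound, with constants uniform on compact subsets of $\Theta$.

Next let $s=s(x)$ and $Y=s\tanh\{(U+\epsilon)/s\}$. This is a function of $(X,Z)$. Since $|\tanh u-u|\le u^2$,
$$|Y-U|\le U^2/s+\min(2s,\epsilon).$$
We have $EU^4\le C|x|^2$. By Assumption 1(c),
$$E\min(2s,\epsilon)^2\le s+4s^2P(\epsilon>\sqrt s)\le Cs^2/\log(2+|x|).$$
Therefore
$$E\{(Y-U)^2|X=x\}\le C|x|/\sqrt{\log(2+|x|)}.\tag{9}$$
Put $\xi=xY/v(x)$. As $\dot\ell-\xi=E(\ell^B-\xi|X,Z)$, we obtain, in the conditional $L^2$ norm,
$$\|\dot\ell-\ell^*\|\le\|\ell^B-\ell^*\|+2\|\xi-\ell^*\|.$$
Since $|x|/v(x)\le C$, the second bound follows from the first and (9). ∎

### A.4. Proof of Lemma 4

For $\mu<\infty$, use the ergodic theorem. Let $\mu=\infty$, so that $S_n/n\to\infty$ almost surely. We show that
$$\frac1{S_n}\sum_{t\le n}\phi(X_t)\xrightarrow{\ P\ }\sum_{j\ge1}\phi(m_j)\tag{10}$$
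whenever $\phi$ is Lipschitz and positively homogeneous of degree one on $[0,\infty)^d$. The choices $\phi(x)=x_1$ and $\phi(x)=xx^\top/v(x)$ give the first two claims, because $Z_n-Z_0=O_P(1)$.

Put $X_t^\circ=\sum_{j<t}m_j\epsilon_{t-j}$. By (1),
$$E\Big(\sum_t|X_t|\,\Big|\,\mathcal E_n\Big)\le C(|X_1|+S_n),\qquad\sum_t|X_t-X_t^\circ|\le C\Big(|X_1|+\sum_t|U_t|\Big).\tag{11}$$
The first bound implies $E(\sum_t|U_t|\,|\,\mathcal E_n)\le\{Cn(|X_1|+S_n)\}^{1/2}=o(S_n)$. So we may replace $X_t$ by $X_t^\circ$ in (10).

Comparison with the largest summand gives
$$\Big|\phi(X^\circ_t)-\sum_{j<t}\phi(m_j)\epsilon_{t-j}\Big|\le C\sum_{j,k<t,\ j\ne k}\big(|m_j||m_k|\,\epsilon_{t-j}\epsilon_{t-k}\big)^{1/2}.$$
Sum over $t$ and divide by $S_n$. By exchangeability, and since $\sum_j|m_j|^{1/2}<\infty$, the expectation of the result is at most
$$Cn\,E\frac{\sqrt{\epsilon_1\epsilon_2}}{S_n}\le C\,E\frac{(\sum_t\sqrt{\epsilon_t})^2}{nS_n}.$$
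The last ratio is at most one. For each $l$, its square root is at most
$$(nl/S_n)^{1/2}+(\#\{t:\epsilon_t>l\}/n)^{1/2},$$
so it tends to zero almost surely, and its expectation tends to zero. Finally,
$$\sum_{t\le n}\sum_{j<t}\phi(m_j)\epsilon_{t-j}=\sum_{j<n}\phi(m_j)S_{n-j},\qquad E\{(S_n-S_{n-j})/S_n\}\le j/n.$$
This proves (10).

For the central limit theorem, fix $h\in\mathbb R^d$ and put $\tau_t=a_nh^\top X_t/v(X_t)$. Then $|\tau_t|\le Ca_n$ and $h^\top\Delta_n=\sum_t\tau_tU_t$. For small complex $z$, the conditional cumulant generating function of $U_t$ satisfies $\kappa_t(z)=v(X_t)z^2/2+O(|X_t||z|^3)$. Hence, for each fixed $z$,
$$\sum_t\kappa_t(z\tau_t)=z^2h^\top Jh/2+o_P(1).\tag{12}$$

Given $\mathcal E_n$, the process $\exp\sum_{u\le t}\{\mathrm i\tau_uU_u-\kappa_u(\mathrm i\tau_u)\}$ is a martingale with mean one. Stop it just before $\sum_{u\le t}|X_u|$ exceeds $ca_n^{-2}$. The stopped martingale is bounded. For large $c$, (10) shows that no stopping occurs, with probability tending to one. By (12), $E(e^{\mathrm ih^\top\Delta_n}|\mathcal E_n)\to e^{-h^\top Jh/2}$ in probability. ∎

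### A.5. Preliminary lemmas

Each $N_{x,y}-N_xq_{\theta,G}(y|x)$ is a martingale with variance at most $n$, and $\bar k=k_*$ with probability tending to one. Lemma 1 and the delta method therefore give $\bar\theta-\theta=O_P(n^{-1/2})$. We also have $n=O_P(T_n)$ and, by stationarity, $\sum_t|X_t|=dT_n+O_P(1)$.

The first lemma deals with the random normalization.

**Lemma 5.** *Let $\xi_{nt}=\xi_n(X_t,B_t,\epsilon_t)$ vanish when $|X_t|\le K$, and suppose that $E(\xi_{nt}^2|X_t)\le\eta_n|X_t|$ for constants $\eta_n>0$. Then $\sum_t\xi_{nt}^2=O_P(\eta_nT_n)$. If also $E(\xi_{nt}|X_t)=0$, then $(\sum_t\xi_{nt})^2=O_P(\eta_nT_n)$.*

*Proof.* Write $\epsilon_t$ as the quantile transform of i.i.d. uniform variables $R_t$. Let $\tau$ be the index of the largest of $R_1,\dots,R_n$, and put $M=\epsilon_\tau$.

Define a law $P'$ under which $(\tau,R_\tau)$ keeps its distribution, while the other $R_t$ are i.i.d. uniform and independent of it. The initial state and the thinnings are generated as before. Then $dP/dP'\le R_\tau^{-n}$, and $R_\tau^n$ is uniform. For every event $\mathcal A$ and every $\gamma>0$,
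$$P(\mathcal A)\le\gamma+P'(\mathcal A)/\gamma.$$
So $O_P$ and $o_P$ statements pass from $P'$ to $P$.

Put $S'=\sum_t\min(\epsilon_t,M)$ and $T'=M+(n-1)\sum_k\min(k,M)G(k)$. Under $P'$ and given $(\tau,R_\tau)$, the variable $S'\ge M$ has mean $T'$ and variance at most $MT'$. Markov's inequality shows that $S'/T'$ is tight. Chebyshev's inequality, applied on $\{M<\gamma T'\}$, gives $P'(S'<\gamma T')\le4\gamma$ for $\gamma\le1/2$. Under $P$ we have $S'=S_n$. By Lemma 4, both $T_n/T'$ and $T'/T_n$ are tight under $P$.

Under $P'$ we have $X_\tau\sim\pi$, so $\xi_{n\tau}=0$ with probability tending to one. Given $(\tau,R_\tau)$, the normalizer $T'$ is constant, and the conditional moment assumptions hold at every $t\ne\tau$. Stop the sums over $t\neq\tau$ just before $\sum_{u\le t}|X_u|$ exceeds $cT'$. The stopped sum of squares has conditional mean at most $c\eta_nT'$. In the centered case, so does the square of the stopped sum. Apply Markov's inequality, pass to $P$, and let $c\to\infty$. ∎

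**Lemma 6 (large states).** *For each $c>0$, uniformly over $|\vartheta-\theta|\le cT_n^{-1/2}$,*
$$-\nabla L_n(\theta)=\sum_{|X_t|>K}\ell^*(t)+o_P(T_n^{1/2}),\qquad\nabla^2L_n(\vartheta)=\sum_{|X_t|>K}\frac{X_tX_t^\top}{v(X_t)}+o_P(T_n).$$

*Proof.* We first show that
$$\sup_{x\ne0}|x|^{-1/2}\,|\beta_{\bar\theta,\bar G}(x)-\beta_{\theta,G}(x)|=O_P(n^{-1/2}).\tag{13}$$
Put $s=s(x)$ and $f_k(u)=s\tanh\{(u+k)/s\}$, so that $|f_k''|\le1/s$. By (5),
$$|\partial_{\vartheta_i}E_\vartheta f_k(B-\vartheta^\top x)|=x_i\,|E_\vartheta\{\delta f_k(B^{-i}-\vartheta^\top x)-f_k'(B-\vartheta^\top x)\}|\le|x|/s\le|x|^{1/2}.$$
This controls the replacement of $\bar\theta$ by $\theta$.

To replace $\bar G$ by $G$, let $\omega(k)=\log^{1/4}(2+k)$ and
$$\Omega_n=\sup_k\omega(k)\Big|\sum_{j>k}\{\bar G(j)-G(j)\}\Big|.$$
The innovations at successive visits to $0$ are i.i.d. with law $G$, and $\bar G$ is the empirical law of the first $N_0\le n$ of them. The functions $\omega(k)1\{\cdot>k\}$ form a VC-subgraph class with square-integrable envelope $\omega$. For such a class, the expected supremum of the centered sum of $n$ terms is $O(\sqrt n)$ (van der Vaart and Wellner, 1996, Theorem 2.14.1). This supremum is a submartingale in the number of terms. Doob's inequality and $N_0/n\to\pi_0$ give $\Omega_n=O_P(n^{-1/2})$.

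The function $k\mapsto Ef_k(U)$ has increments in $[0,1]$, with sum at most $2s$. Summing by parts and splitting at $k=\sqrt s$ gives
$$|\beta_{\theta,\bar G}(x)-\beta_{\theta,G}(x)|\le C\Omega_n\{\sqrt s+s/\omega(\sqrt s)\}\le C\Omega_n|x|^{1/2}.$$
This proves (13).

In the rest of the proof, all sums are over $t$ with $|X_t|>K$. There are $o_P(n)$ such terms. With $Y$ as in (9), Lemma 5 gives $\sum Y_t^2=O_P(T_n)$. The gradient is
$$-\nabla L_n(\theta)=\sum\frac{X_t}{v_{\bar\theta}(X_t)}\{Y_t-\beta_{\bar\theta,\bar G}(X_t)\}.$$
By (13) and $|\beta_{\theta,G}(x)|\le C|x|^{1/2}$, replacing $(\bar\theta,\bar G)$ by $(\theta,G)$ changes it by at most
$$O_P(n^{-1/2})\sum(|X_t|^{1/2}+|Y_t|)=o_P(T_n^{1/2}),$$
where we used the Cauchy–Schwarz inequality. The remaining difference from $\sum\ell^*(t)$ is
$$\sum\frac{X_t}{v(X_t)}\{Y_t-E(Y_t|X_t)-U_t\}.$$
It is $o_P(T_n^{1/2})$ by (9) and Lemma 5 with $\eta_n=C/\sqrt{\log K}$.

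The Hessian is
$$\nabla^2L_n(\vartheta)=\sum\frac{X_tX_t^\top}{v_{\bar\theta}(X_t)}\Big\{1-\tanh^2\frac{Z_t-\vartheta^\top X_t}{s(X_t)}\Big\}.$$
The hyperbolic tangent is at most $(|Y_t|+|X_t||\vartheta-\theta|)/s(X_t)$ in absolute value. Its total contribution is therefore at most
$$\frac C{\sqrt{\log K}}\Big\{\sum Y_t^2+\frac{c^2}{T_n}\Big(\sum|X_t|\Big)^2\Big\}=o_P(T_n).$$
Replacing $v_{\bar\theta}$ by $v$ costs $O_P(n^{-1/2}T_n)$. ∎

**Lemma 7 (small states).** *If $\mu<\infty$, then*
$$-\nabla Q_n(\theta)=\sum_t\tilde\ell(t)+o_P(n^{1/2}),\qquad\nabla^2Q_n=n\tilde I+o_P(n).$$
*If $\mu=\infty$, then*
$$-\nabla Q_n(\theta)=\sum_{|X_t|\le K}\ell^*(t)+o_P(T_n^{1/2}),\qquad\nabla^2Q_n=\sum_{|X_t|\le K}\frac{X_tX_t^\top}{v(X_t)}+o_P(T_n).$$

*Proof. Step 1: removing the estimated weights.* Write $\tilde O(c_n)$ for a term that is $O_P(c_nK^C)$ for some $C$. Let $\Gamma$ and $\Sigma$ be defined like $\bar\Gamma$ and $\bar\Sigma$, with $(\theta,G,\rho)$ in place of $(\bar\theta,\bar G,\bar\rho)$.

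The set $\mathcal C$ has $O(K^{d+1})$ elements. The entries of $\Gamma$ and $\Sigma$ are polynomials in $\theta$, $G(0),\dots,G(2K)$ and the $\rho_x$, with derivatives bounded by powers of $K$. Lemma 1 and the bounds at the start of this subsection show that
$$\bar\Gamma-\Gamma,\quad\bar\Sigma-\Sigma,\quad D_n(\theta)\quad\text{are }\tilde O(n^{-1/2}),\qquad\bar D_n(\theta)-D_n(\theta)=\tilde O(n^{-1}).$$
Both $\Sigma$ and $\bar\Sigma$ are positive semidefinite. Hence $W=(\Sigma+\lambda\,\mathrm{Id})^{-1}\Gamma$ is $\tilde O(n^{1/5})$, and its estimated version differs from it by $\tilde O(\lambda^{-2}n^{-1/2})=\tilde O(n^{-1/10})$.

Put $r_{w,x}(k)=\sum_jb_\theta(j|x)w(x,j+k)$. Directly from the definitions,
$$N_0w^\top D_n(\theta)=\sum_t(Fw)(t)-\sum_x(N_x-\rho_xN_0)(\bar G-G)r_{w,x}.\tag{14}$$
The last sum is $\tilde O(1)\|w\|_2$, where $\|\cdot\|_2$ is the Euclidean norm.

Let $\dot\ell_K=\dot\ell\,1\{|X|\le K\}$. By (6) and (7),
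$$w^\top\Sigma w=\pi_0^{-1}\|Fw\|^2,\qquad w^\top\Gamma=\pi_0^{-1}E(Fw\,\dot\ell_K^\top).$$
For $\xi\in L^2$, put $P_n\xi=Fw$, where $w\in\mathbb R^{\mathcal C}$ minimizes
$$\|Fw-\xi\|^2+\lambda\pi_0\|w\|_2^2.\tag{15}$$
The columns of $W$ are the minimizers for the coordinates of $\dot\ell_K$. We conclude that
$$-\nabla Q_n(\theta)=\sum_t(P_n\dot\ell_K)(t)+o_P(n^{1/2}),\qquad\nabla^2Q_n=\frac{N_0}{\pi_0}E\{(P_n\dot\ell_K)\dot\ell_K^\top\}+o_P(n).\tag{16}$$

*Step 2: finite mean.* For fixed $\xi$ we have $\|Fw-\xi\|^2=\|Fw-\Pi\xi\|^2+\|\xi-\Pi\xi\|^2$. Every finitely supported $w$ with $w(0,\cdot)=0$ is eventually admissible in (15), and its penalty tends to zero. The density statement in Section A.2 therefore gives
$$\|P_n\xi-\Pi\xi\|\to0\qquad(\xi\in L^2).\tag{17}$$
If $\mu<\infty$, then $P_n\dot\ell_K=P_n\dot\ell\to\tilde\ell$ in $L^2$. The sum of $(P_n\dot\ell-\tilde\ell)(t)$ is a martingale with variance $o(n)$. The claim follows from (16).

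*Step 3: infinite mean.* Put $\mu_K=E(|X|1\{|X|\le K\})$, which tends to infinity, and $\ell^*_K=\ell^*1\{|X|\le K\}$. By Lemma 1,
$$\sum_{|X_t|\le K}|X_t|=n\mu_K\{1+o_P(1)\},\qquad\text{so}\qquad n\mu_K=O_P(T_n).\tag{18}$$
By Lemma 3, $\|\dot\ell_K-\ell_K^*\|^2=o(\mu_K)$.

Evaluate (15), one coordinate at a time, at $w=\dot\ell_K1\{Z\le2K\}$. The penalty tends to zero, because $|w|\le CK$ by (2). On $\{|X|\le K\}$, the event $Z>2K$ implies $\epsilon>K$. By Jensen's inequality and independence,
$$\|w-\dot\ell_K\|^2\le E\big(|\ell^B|^21\{|X|\le K,\ \epsilon>K\}\big)\le C\mu_KP(\epsilon>K)=o(\mu_K).$$
Moreover $E(\ell_K^*|\epsilon)=0$, so
$$\|F\dot\ell_K-\dot\ell_K\|^2=\pi_0^{-1}\|E(\dot\ell_K|\epsilon)\|^2\le\pi_0^{-1}\|\dot\ell_K-\ell^*_K\|^2=o(\mu_K).$$
Since $F$ is bounded, the minimum of (15) is $o(\mu_K)$. Hence $\|P_n\dot\ell_K-\ell_K^*\|^2=o(\mu_K)$.

The sum of $(P_n\dot\ell_K-\ell^*_K)(t)$ is thus a martingale with variance $o(n\mu_K)$. Together with (16) and (18), this gives the claim for the gradient. For the Hessian,
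$$E\{(P_n\dot\ell_K)\dot\ell_K^\top\}=\sum_{|x|\le K}\pi_x\frac{xx^\top}{v(x)}+o(\mu_K),$$
and Lemma 1 allows us to replace $N_0\rho_x$ by $N_x$. ∎

### A.6. Proof of Theorem 4.1

Let $\Psi_n=-T_n^{-1/2}\nabla(Q_n+L_n)(\theta)$.

If $\mu<\infty$, then $E(|X|1\{|X|>K\})\to0$, so the two sums in Lemma 6 are $o_P(n^{1/2})$ and $o_P(n)$, respectively. Lemma 7 gives $\Psi_n=T_n^{-1/2}\sum_t\tilde\ell(t)+o_P(1)$. The central limit theorem for stationary ergodic martingale differences applies, and $T_n/n\to\mu/(1-|\theta|)$.

If $\mu=\infty$, Lemmas 6 and 7 give $\Psi_n=T_n^{-1/2}\sum_t\ell^*(t)+o_P(1)$, and Lemma 4 applies.

In both cases $\Psi_n\to N(0,V^{-1})$ in law, with $V$ as in (3). The same lemmas show that $T_n^{-1}\nabla^2(Q_n+L_n)(\theta+hT_n^{-1/2})\to V^{-1}$ in probability, uniformly for bounded $h$. Therefore
$$(Q_n+L_n)(\theta+hT_n^{-1/2})-(Q_n+L_n)(\theta)=-h^\top\Psi_n+\tfrac12h^\top V^{-1}h+o_P(1)$$
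locally uniformly in $h$.

Fix a small sphere around $V\Psi_n$. With probability tending to one, the left-hand side is larger everywhere on this sphere than at its center. By convexity a minimizer exists, and every minimizer lies inside the sphere. Thus $\sqrt{T_n}(\hat\theta_n-\theta)=V\Psi_n+o_P(1)$, and all the assertions follow. ∎

### A.7. Proof of Theorem 4.2

Let $\gamma_g$ be the population version of $\bar\gamma_g$, so that $w^\top\gamma_g=E(Fw\,\chi_g)$. Put $u=(\Sigma+\lambda\,\mathrm{Id})^{-1}\gamma_g$. This vector minimizes (15) for $\xi=\pi_0\chi_g$, so $Fu\to\pi_0\Pi\chi_g$ in $L^2$ by (17).

We have $\bar\gamma_g-\gamma_g=\tilde O(n^{-1/2})$ and $\hat\theta_n-\theta=O_P(n^{-1/2})$. The estimates in Step 1 of Lemma 7, together with (14), give
$$\hat G_ng-Gg=\frac1{N_0}\sum_t(\pi_0\chi_g-Fu)(t)+\frac1{\pi_0}E(Fu\,\dot\ell_K^\top)(\hat\theta_n-\theta)+o_P(n^{-1/2}).$$
The first term equals $n^{-1}\sum_t(\chi_g-\Pi\chi_g)(t)+o_P(n^{-1/2})$.

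If $\mu<\infty$, the coefficient in the second term tends to $E\{(\Pi\chi_g)\dot\ell^\top\}$, and we insert the expansion from Theorem 4.1.

If $\mu=\infty$, then $\dot\ell_K/\sqrt{\mu_K}$ is bounded in $L^2$ and tends to zero pointwise, hence weakly. The coefficient is therefore $o(\mu_K^{1/2})$. By (18), $\hat\theta_n-\theta=O_P\{(n\mu_K)^{-1/2}\}$, so the second term is $o_P(n^{-1/2})$.

The martingale central limit theorem completes the proof. ∎

### A.8. Proof of Theorem 5.1

For each $x$, the law of $(B,\epsilon)$ is differentiable in quadratic mean along the local alternatives. Its marginal $q(\cdot|x)$ inherits this property, with score $f=h^\top\dot\ell+Ag'$. By (2), $n$ times the squared Hellinger distance between the transition laws is at most $C(1+|x|)$. If $h=0$, it is at most $C$. In either case covered by the theorem, dominated convergence gives differentiability in quadratic mean after integration against $\pi$.

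The stationary laws converge in total variation. Indeed, $\pi$ differs from the law of the chain $j$ steps after a start at $0$ by at most $\sum_{i>j}E\min(1,|m_i|\epsilon)$. By Assumption 1(c), this is small for large $j$, uniformly along the alternatives. The $j$-step laws depend continuously on the parameters.

For a stationary ergodic chain, these two facts imply that the log-likelihood ratio equals
$$n^{-1/2}\sum_tf(t)-\tfrac12\|f\|^2+o_P(1),$$
by the martingale form of Le Cam's lemma (Swensen, 1985, Lemma 1).

The functions $\tilde I^{-1}\tilde\ell$ and $\tilde\chi_g$ lie in the closed span of the scores $f$. A direct calculation gives
$$E(\tilde I^{-1}\tilde\ell\,f)=h,\qquad E(\tilde\chi_gf)=G(gg'),$$
where only the second identity, with $h=0$, is needed when $\mu=\infty$. These functions are therefore the efficient influence functions. Theorems 4.1 and 4.2 and Le Cam's third lemma give regularity. The convolution theorem for locally asymptotically normal experiments (van der Vaart and Wellner, 1996, Theorem 3.11.2) gives efficiency. ∎

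### A.9. Proof of Theorem 5.2

The last assertion follows from Theorem 4.1 and dominated convergence. For the lower bound, condition on $X_1=x$. This replaces $\varpi(\theta)$ by the integrable function $\pi_x(\theta)\varpi(\theta)$. By Fatou's lemma over $x$, it suffices to treat a fixed initial state. Lemma 4 remains valid under this conditioning whenever $\pi_x(\theta)>0$.

Let $P_{n,h}$ be the law under which the innovations are drawn first and the thinnings then use the parameter $\theta+a_nh$. The oracle observes the pairs $(\epsilon_t,B_t)$.

*Step 1: likelihood expansion.* We show that, under $P_{n,0}$,
$$\Lambda_n(h):=\frac{dP_{n,h}}{dP_{n,0}}=\exp\{h^\top\Delta_n-\tfrac12h^\top Jh\}+o_P(1).\tag{19}$$
Let $\tau_t$ and $\kappa_t$ be as in Section A.4. Define $\tilde P$ by the density $\exp\sum_t\{\tau_tU_t-\kappa_t(\tau_t)\}$ with respect to $P_{n,0}$. By (12), this density has the expansion (19). It suffices to prove that $\tilde P-P_{n,h}\to0$ in total variation.

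Under $\tilde P$, the conditional law of $B_t$ is $b_{\theta'}(\cdot|X_t)$, where $\operatorname{logit}\theta'_i=\operatorname{logit}\theta_i+\tau_t$. Thus $\theta'_i=\theta_i+\tau_t\theta_i(1-\theta_i)+O(a_n^2)$. The difference $\eta=\theta+a_nh-\theta'$ satisfies
$$|\eta|\le Ca_n,\qquad|\eta^\top X_t|\le Ca_n^2|X_t|.$$
Along the segment joining the two parameters, the first bound of Lemma 3 gives
$$E\{(\eta^\top\ell^B)^2|X_t\}\le C(\eta^\top X_t)^2/|X_t|+C|\eta|^2.$$
Let $1-H_t$ be the Hellinger affinity of the two conditional laws of $B_t$. It follows that $H_t\le C(a_n^4|X_t|+a_n^2)$. The first bound in (11) is locally uniform in $\theta$, and $na_n^2\to0$. Hence $\sum_tH_t\to0$ in $P_{n,h}$-probability.

Let $M_t$ be the density process of $\tilde P$ with respect to $P_{n,h}$. Then $M_t^{1/2}/\prod_{u\le t}(1-H_u)$ is a martingale with mean one. For $0<\gamma<1$, let $\sigma$ be the last $t\le n$ with $\sum_{u\le t}H_u\le\gamma$. This is a stopping time, since $H_t$ is predictable. Optional stopping gives $EM_\sigma^{1/2}\ge1-\gamma$, and so $E(M_\sigma^{1/2}-1)^2\le2\gamma$. As $\sigma=n$ with probability tending to one and $\gamma$ is arbitrary, $M_n\to1$ in probability. This gives convergence in total variation and proves (19).

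*Step 2: local Bayes risk.* Let $\nu=N(0,r\,\mathrm{Id})$ and $\tilde h=(\tilde\theta_n-\theta)/a_n$, and fix $c>0$ with $c^2<1/(1-|\theta|)$. Set the risk and $\Lambda_n(h)$ equal to zero when $\theta+a_nh\notin\Theta$. For each fixed $h$, this does not occur for large $n$.

By (19), $P_{n,h}$ is contiguous to $P_{n,0}$. Lemma 4 then shows that $T_n\ge c^2a_n^{-2}$ with probability tending to one under $P_{n,h}$. The loss is nondecreasing along rays. So the $\nu$-average of the risks under $P_{n,h}$ is at least
$$E_{n,0}\int\mathcal L\{c(\tilde h-h)\}\Lambda_n(h)\,\nu(dh)-o(1).$$

Restrict the expectation to $\{|\Delta_n|\le r'\}$. On this event the exponential in (19) is at most $e^{r'|h|}$. By dominated convergence, we may replace $\Lambda_n(h)$ by that exponential in the lower bound.

The resulting measure in $h$ is $z(\Delta_n)$ times a normal law with covariance $(J+\mathrm{Id}/r)^{-1}$. Here $z$ is continuous, and $Ez(\Delta)=1$ for $\Delta\sim N(0,J)$. By Anderson's lemma, the integral against the normal law is smallest when $\tilde h$ is its mean. Let $n\to\infty$, then $r'\to\infty$, and then $c^2\uparrow1/(1-|\theta|)$. The lower limit of the average risk is at least
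$$E\,\mathcal L\Big(N\big(0,(1-|\theta|)^{-1}(J+\mathrm{Id}/r)^{-1}\big)\Big).\tag{20}$$

*Step 3: integration over $\theta$.* Given the innovations, $a_n$ is a constant and the conditional risk is a bounded function of the parameter. Shifting its argument from $\theta$ to $\theta+a_nh$ changes its integral against $\varpi$ by at most
$$\sup\mathcal L\cdot\int|\varpi(\theta+a_nh)-\varpi(\theta)|\,d\theta.$$
This tends to zero by continuity of translation in $L^1$. Take expectations and integrate over $h\sim\nu$. The integrated risk in the theorem therefore equals, up to $o(1)$, the $\varpi$-integral of the average risks in Step 2. Apply Fatou's lemma and (20), and let $r\to\infty$. ∎
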